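\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\nup}{\textup{n}}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local derivations of Cayley algebras by factorization]{Local and $2$-local derivations of Cayley algebras: a proof by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ayupov, Elduque and Kudaybergenov showed that, over any field, the local derivations of a Cayley algebra are the elements of its orthogonal Lie algebra that annihilate $1$. We give a short proof of this theorem, starting from the definition of a Cayley algebra. The derivation needed at a given element is written down as $y\mapsto a(by)-a'(b'y)$, where $ab=a'b'$ are two factorizations with factors of trace zero. The argument is the same in all characteristics, and for split and division algebras. It uses no automorphisms, no multiplication table and no extension of scalars. The method also gives short proofs of the two theorems of the same authors on $2$-local derivations.
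\end{abstract}

\maketitle

\section{Introduction}

A \emph{derivation} of a possibly nonassociative algebra $\cA$ is a linear endomorphism $d$ obeying the Leibniz rule $d(xy)=d(x)y+xd(y)$. A linear endomorphism is a \emph{local derivation} if at each element of $\cA$ it takes the same value as some derivation. A map $\cA\to\cA$, with no linearity assumed, is a \emph{$2$-local derivation} if on each pair of elements it agrees with some derivation. The first notion goes back to Kadison \cite{Kadison} and to Larson and Sourour \cite{LS}, and the second to \v{S}emrl \cite{Semrl}.

Ayupov, Kudaybergenov and Allambergenov \cite{AKA} found that the local derivations of the real octonions form the Lie algebra $\frso_7(\RR)$. Ayupov, Elduque and Kudaybergenov \cite{AEK} (see also \cite{AEK23}) then determined the local and $2$-local derivations of all Cayley algebras over all fields. Their main theorem, \cite[Theorem 3.1]{AEK}, identifies the local derivations with the elements of the orthogonal Lie algebra that annihilate $1$.

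Theirs is the only earlier proof in this generality that we know of. It first classifies the elements of a Cayley algebra up to automorphism, by means of Cayley--Dickson doubling and the Peirce decomposition, with additional cases in characteristic $2$. It then passes to the algebraic closure and evaluates, on orbit representatives, the $14$-parameter matrix of a general derivation of the split algebra, which comes from \cite[\S 4.4]{EK}.

In this note all these steps are replaced by two short lemmas. A skew map of rank at most two, built from trace zero elements $a$ and $b$, sends a given element $x$ to the required value. Its failure to be a derivation depends only on the product $ab$. A dimension count shows that $ab$ is also the product of two elements orthogonal to $1$ and $x$. Subtracting the skew map built from these two elements removes the failure and does not change the value at $x$.

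The derivations that appear are of a known kind: they are associator derivations in the sense of McCrimmon and of Loos, Petersson and Racine \cite{LPR}, and the identity behind them is the one behind local triality (see Remark~\ref{re:credit}). The contribution of this note is the factorization in Lemma~\ref{le:factor} and its use to prescribe the values of a derivation.

Section 2 derives the few standard identities that we need. Section 3 contains the proof of the main theorem (Theorem~\ref{th:main}), which depends on no outside result. Section 4 applies the method to $2$-local derivations, first of split algebras (Theorem~\ref{th:split}) and then of division algebras (Theorem~\ref{th:division}).

\section{Cayley algebras}

Everything in this section is classical (see \cite[Chapter 1]{SV} or \cite[Chapter 4]{EK}). The proofs take a few lines, so we include them.

Fix a field $\FF$. A \emph{Cayley algebra} over $\FF$ is an eight-dimensional unital algebra $\cC$ with a quadratic form $\nup$, its \emph{norm}, such that $\nup(xy)=\nup(x)\nup(y)$ and the bilinear form $\nup(x,y)=\nup(x+y)-\nup(x)-\nup(y)$ is nondegenerate. Orthogonality always refers to this bilinear form. Put
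\[
t(x)=\nup(x,1),\qquad \bar x=t(x)1-x,\qquad \cC_0=\{x\in\cC\mid t(x)=0\}.
\]
Multiplicativity forces $\nup(1)=1$, whence $\bar{\bar x}=x$ and $\nup(\bar x)=\nup(x)$.

Linearizing the multiplicative law gives $\nup(xy,xz)=\nup(x)\nup(y,z)$, and then
\[
\nup(xy,wz)+\nup(wy,xz)=\nup(x,w)\nup(y,z).
\]
The cases $w=1$ and $z=1$ of the last identity say that
\begin{equation}\label{eq:adjoint}
\nup(xy,z)=\nup(y,\bar xz)=\nup(x,z\bar y).
\end{equation}
Hence $\nup\bigl(y,\bar x(xz)\bigr)=\nup(xy,xz)=\nup(x)\nup(y,z)$ for all $y$. By nondegeneracy, followed by linearization,
\begin{equation}\label{eq:clifford}
\bar x(xz)=\nup(x)z,\qquad \bar x(yz)+\bar y(xz)=\nup(x,y)z.
\end{equation}
For $z=1$ these read
\begin{equation}\label{eq:quadratic}
x^2=t(x)x-\nup(x)1,\qquad xy+yx=t(x)y+t(y)x-\nup(x,y)1.
\end{equation}

The orthogonal Lie algebra $\frso(\cC,\nup)$ consists of the linear maps $d\colon\cC\to\cC$ with $\nup\bigl(x,d(x)\bigr)=0$ for all $x$. Such a map satisfies
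\begin{equation}\label{eq:skew}
\nup\bigl(d(x),y\bigr)=-\nup\bigl(x,d(y)\bigr).
\end{equation}
We are concerned with the subalgebra
\[
\cL=\{d\in\frso(\cC,\nup)\mid d(1)=0\}.
\]

The space $\Der(\cC)$ of derivations is contained in $\cL$. Indeed, a derivation $d$ vanishes on $\FF1$. Applying it to the first identity in \eqref{eq:quadratic} gives $xd(x)+d(x)x=t(x)d(x)$, so the second identity gives $t\bigl(d(x)\bigr)x=\nup\bigl(x,d(x)\bigr)1$. Thus $\nup\bigl(x,d(x)\bigr)=0$ also for $x\notin\FF1$.

\section{Local derivations on Cayley algebras}

\begin{theorem}[{\cite[Theorem 3.1]{AEK}}]\label{th:main}
For every Cayley algebra $\cC$ over every field, the local derivations of $\cC$ are exactly the elements of $\cL=\{d\in\frso(\cC,\nup)\mid d(1)=0\}$.
\end{theorem}

For $a,b\in\cC_0$ define a linear map $\sigma_{a,b}\colon\cC\to\cC$ by
\[
\sigma_{a,b}(x)=\nup(a,x)b-\nup(b,x)a.
\]
The first of our two lemmas turns a pair of factorizations into a derivation, and the second supplies a suitable factorization.

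\begin{lemma}\label{le:derivation}
If $a,b,a',b'\in\cC_0$ and $ab=a'b'$, then $d=\sigma_{a,b}-\sigma_{a',b'}$ is a derivation. Moreover, $d(y)=a(by)-a'(b'y)$ for all $y\in\cC$.
\end{lemma}

\begin{proof}
Since $\bar a=-a$, $\bar b=-b$ and $\nup(a,\bar x)=-\nup(a,x)$, the second identity in \eqref{eq:clifford} gives
\[
b(xy)=\bar x(by)-\nup(b,x)y,\qquad a(\bar xz)=x(az)+\nup(a,x)z.
\]
Multiply the first equation on the left by $a$, and use the second with $z=by$:
\begin{equation}\label{eq:key}
a\bigl(b(xy)\bigr)=\sigma_{a,b}(x)\,y+x\bigl(a(by)\bigr).
\end{equation}
The same holds for $a',b'$. So the map $T(y)=a(by)-a'(b'y)$ satisfies
\[
T(xy)=d(x)y+xT(y).
\]
By hypothesis $T(1)=0$. Taking $y=1$ therefore shows that $T=d$, and the last equation becomes the Leibniz rule.
\end{proof}

\begin{lemma}\label{le:factor}
For any $x,p\in\cC$ there are elements $a',b'$, both orthogonal to $1$ and to $x$, such that $p=a'b'$.
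\end{lemma}

\begin{proof}
Let $\cW$ be the span of $1,x,p,p\bar x$, so that $\dim\cW\leq4\leq\dim\cW^\perp$. If the norm vanished on $\cW^\perp$, we would have $\cW^\perp\subseteq\cW^{\perp\perp}=\cW$, and hence $\cW^\perp=\cW$. This is impossible, as $1\in\cW$ and $\nup(1)=1$. So there is $a'\in\cW^\perp$ with $\nup(a')\neq0$.

Put $b'=\nup(a')^{-1}\,\overline{a'}\,p$. By \eqref{eq:clifford} and \eqref{eq:adjoint},
\begin{equation}\label{eq:quotient}
a'b'=p\qquad\text{and}\qquad \nup(a')\,\nup(b',s)=\nup(a's,p)=\nup(a',p\bar s)\quad\text{for all } s\in\cC.
\end{equation}
The last expression vanishes for $s=1$ and for $s=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Each of the conditions $d(1)=0$ and $\nup\bigl(x,d(x)\bigr)=0$ involves the value of $d$ at a single element. They hold for derivations, so they hold for local derivations.

Conversely, let $\Delta\in\cL$ and $x\in\cC$. If $x\in\FF1$, then $\Delta$ agrees at $x$ with the zero derivation. Otherwise, nondegeneracy provides $a\in\cC_0$ with $\nup(a,x)=1$. The element $b=\Delta(x)$ is orthogonal to $x$, and it lies in $\cC_0$ by \eqref{eq:skew}. Thus $\sigma_{a,b}(x)=b$. By Lemma~\ref{le:factor}, $ab=a'b'$ with $a',b'\in\cC_0$ orthogonal to $x$, so that $\sigma_{a',b'}(x)=0$. By Lemma~\ref{le:derivation}, $\sigma_{a,b}-\sigma_{a',b'}$ is a derivation, and its value at $x$ is $b=\Delta(x)$.
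\end{proof}

\begin{remark}\label{re:credit}
Lemma~\ref{le:derivation} is a form of known facts. In terms of left multiplications, \eqref{eq:key} is the Clifford algebra relation $[L_aL_b,L_x]=L_{\sigma_{a,b}(x)}$, an instance of local triality (for which see \cite[Chapter 3]{SV}). In terms of the associator $(x,y,z)=(xy)z-x(yz)$, we have $d(y)=(a',b',y)-(a,b,y)$, so $d$ is one of the associator derivations studied in \cite{LPR}. For the standard basis of the real octonions, such differences of two infinitesimal plane rotations are the familiar spanning elements of $\mathfrak g_2$ (see \cite[\S 1.4]{Yokota}).
\end{remark}

\section{2-Local derivations on Cayley algebras}

The algebra $\cC$ is a \emph{division} algebra when $\nup(x)\neq0$ for all $x\neq0$, and is called \emph{split} otherwise. Both cases begin with the following observation. It is taken, with its proof, from \cite[Lemma 4.2]{AEK}, where it is traced to \cite{AKA}.

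\begin{lemma}\label{le:linear}
Every $2$-local derivation $\Delta$ of a Cayley algebra is linear and belongs to $\cL$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:skew} involves only two values of $d$, so $\nup\bigl(\Delta(x),y\bigr)=-\nup\bigl(x,\Delta(y)\bigr)$ for all $x,y$. The right side is linear in $x$, so $\Delta$ is linear by nondegeneracy. It is therefore a local derivation, and lies in $\cL$.
\end{proof}

\subsection{2-Local derivations on split Cayley algebras}

\begin{theorem}[{\cite[Theorem 4.1]{AEK}}]\label{th:split}
If $\cC$ is split, then its only $2$-local derivations are its derivations.
\end{theorem}

Here, and only here, we use a structural result \cite[\S 4.1]{EK}. A split Cayley algebra has a basis $e_1,e_2,u_1,u_2,u_3,v_1,v_2,v_3$, with $1=e_1+e_2$, in which the nonzero products of basis elements are
\begin{gather*}
e_1^2=e_1,\qquad e_2^2=e_2,\qquad e_1u_i=u_ie_2=u_i,\qquad e_2v_i=v_ie_1=v_i,\\
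u_iv_i=-e_1,\qquad v_iu_i=-e_2,\\
u_iu_{i+1}=-u_{i+1}u_i=v_{i+2},\qquad v_iv_{i+1}=-v_{i+1}v_i=u_{i+2},
\end{gather*}
the index $i$ being read modulo $3$.

\begin{proof}[Proof of Theorem \ref{th:split}]
Let $\Delta$ be a $2$-local derivation, so $\Delta\in\cL$. Take any basis $x_0=1,x_1,\dots,x_7$ of $\cC$, with dual basis $y_0,\dots,y_7$ relative to $\nup$. Then $y_1,\dots,y_7\in\cC_0$ and
\[
\Delta=\sum_{1\leq i<j\leq7}\lambda_{ij}\,\sigma_{y_i,y_j},\qquad \lambda_{ij}=\nup\bigl(\Delta(x_i),x_j\bigr),
\]
as one sees by evaluating both sides at $x_k$ and pairing with $x_l$. Put $T(y)=\sum\lambda_{ij}\,y_i(y_jy)$, with the same range of summation, and $p=T(1)$. By \eqref{eq:key}, $T(xy)=\Delta(x)y+xT(y)$. In particular $T(x)=\Delta(x)+xp$, and so
\begin{equation}\label{eq:defect}
\Delta(x)y+x\Delta(y)-\Delta(xy)=(xy)p-x(yp).
\end{equation}
It remains to show that $p\in\FF1$.

If $xy=0$, the left side of \eqref{eq:defect} vanishes, because $\Delta$ agrees with a derivation at $x$ and $y$. Thus
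\[
xy=0\quad\Longrightarrow\quad x(yp)=0.
\]
Write $p=\alpha e_1+\beta e_2+u+v$, with $u$ in the span of the $u_i$ and $v$ in the span of the $v_i$. The pairs $(x,y)=(u_i,e_1)$ give $u_iu=0$ for all $i$, so $u=0$. The pairs $(v_i,e_2)$ give $v_iv=0$ for all $i$, so $v=0$. Finally $(u_2+v_3)(e_1+u_1)=0$, whence
\[
0=(u_2+v_3)(\alpha e_1+\beta u_1)=(\alpha-\beta)v_3.
\]
Therefore $p=\alpha1$.
\end{proof}

\subsection{2-Local derivations on division Cayley algebras}

In a division algebra any nonzero element can serve as $a'$ in \eqref{eq:quotient}. This leaves room to prescribe the derivation at a second element.

\begin{theorem}[{\cite[\S 4.2]{AEK}}]\label{th:division}
If $\cC$ is a division algebra, then its $2$-local derivations are exactly the elements of $\cL$, that is, its local derivations.
\end{theorem}

\begin{proof}
One inclusion is Lemma~\ref{le:linear}. For the other, let $\Delta\in\cL$ and $x,y\in\cC$. We look for a derivation that agrees with $\Delta$ at $x$ and $y$. By Theorem~\ref{th:main} we may subtract a derivation and assume $\Delta(x)=0$. If $y\in\FF1+\FF x$, the zero derivation now works.

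Otherwise choose $a$ orthogonal to $1$ and $x$ with $\nup(a,y)=1$. The element $b=\Delta(y)$ is orthogonal to $y$, and to $1$ and $x$ by \eqref{eq:skew}. Hence $\sigma_{a,b}$ agrees with $\Delta$ at $x$ and $y$. Put $p=ab$. As $\dim\cC=8$, there is $a'\neq0$ orthogonal to the six elements
\[
1,\quad x,\quad y,\quad p,\quad p\bar x,\quad p\bar y.
\]
Then $\nup(a')\neq0$, and by \eqref{eq:quotient} the element $b'=\nup(a')^{-1}\,\overline{a'}\,p$ satisfies $a'b'=ab$ and is orthogonal to $1$, $x$ and $y$. So $\sigma_{a',b'}$ annihilates $x$ and $y$, and $\sigma_{a,b}-\sigma_{a',b'}$ is the required derivation by Lemma~\ref{le:derivation}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} Sh.~Ayupov, A.~Elduque and K.~Kudaybergenov, \emph{Local and $2$-local derivations of Cayley algebras}, arXiv:2105.08423 (2021).

\bibitem{AEK23} Sh.~Ayupov, A.~Elduque and K.~Kudaybergenov, \emph{Local derivations and automorphisms of Cayley algebras}, J. Pure Appl. Algebra \textbf{227} (2023), no.~5, 107277.

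\bibitem{AKA} Sh.~Ayupov, K.~Kudaybergenov and A.~Allambergenov, \emph{Local and $2$-local derivations on octonion algebras}, J. Algebra Appl. \textbf{22} (2023), no.~7, 2350147.

\bibitem{EK} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Mathematical Surveys and Monographs 189, American Mathematical Society, Providence, RI, 2013.

\bibitem{Kadison} R.~V.~Kadison, \emph{Local derivations}, J. Algebra \textbf{130} (1990), 494--509.

\bibitem{LS} D.~R.~Larson and A.~R.~Sourour, \emph{Local derivations and local automorphisms of $B(X)$}, Proc. Sympos. Pure Math. \textbf{51}, Part 2 (1990), 187--194.

\bibitem{LPR} O.~Loos, H.~P.~Petersson and M.~L.~Racine, \emph{Inner derivations of alternative algebras over commutative rings}, Algebra Number Theory \textbf{2} (2008), no.~8, 927--968.

\bibitem{Semrl} P.~\v{S}emrl, \emph{Local automorphisms and derivations on $B(H)$}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2677--2680.

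\bibitem{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer Monographs in Mathematics, Springer, Berlin, 2000.

\bibitem{Yokota} I.~Yokota, \emph{Exceptional Lie groups}, arXiv:0902.0431 (2009).

\end{thebibliography}

\end{document}
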